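# Minimum-regret regularization in the inverse problem for gravitational-wave bursts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reconstruction of a gravitational-wave burst is ill conditioned wherever the network response matrix is close to rank deficiency. A fixed Tikhonov regulator controls the noise, but leaves a bias which grows with the signal. The standard adaptive shrinkage rules remove this bias, but their error diverges with the condition number $\kappa$. In this paper we construct, in closed form, a regulator free from both defects. It uses the energy recovered in the strong polarization to set a threshold for the weak one. We compare it with the best $2\times2$ regulator chosen with knowledge of both the signal and the noise. For a burst of energy $u$ in $N$ complex samples, its excess mean-square error, averaged over the polarization angle, is at most $\min\{27+5D,\,41\kappa^2\}$, where $D=u^2/(N+u)$. This holds for every waveform, network and given sky position, including positions where the rank drops. We then show that for $D\ge1$ no estimator can improve on this bound by more than a numerical factor, and that without the average a further factor $\ln\kappa$ is unavoidable.

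## 1. Introduction

Coherent reconstruction of bursts began with the least-squares solution of Gürsel and Tinto [1] and the likelihood analysis of Flanagan and Hughes [2]. Its instability was first treated with constraints and penalties [3, 4]. Rakhmanov [5] traced the instability to rank deficiency of the network response matrix, and gave a minimal Tikhonov regulator with unit condition number. He noted that regularization introduces a bias, and left open the optimal trade-off between this bias and the noise. Later work used truncated singular value decompositions [6, 7] and showed that a Tikhonov regulator amounts to a prior on the signal amplitude [8]. Maximum entropy [9], pixelwise regulators [10] and wavelet models [11, 12] adapt to the data. To our knowledge, none of these methods has a proved bound on its error relative to the best regulator.

Bounds of this kind are known in statistics as oracle inequalities, and go back to the estimator of James and Stein [13]. The closest to our problem is due to Matsuda [15], who showed that the estimator of Efron and Morris [14] nearly matches the best matrix filter in every quadratic loss. For waveform errors, however, his remainder is proportional to $\kappa^2$, and so is the actual error in the absence of a signal. Tuning a regulator costs little when the error is measured in the space of the data [16], but that error is insensitive to rank deficiency. In the space of solutions, noise can be suppressed by raising the shrinkage threshold [17, 18] or by penalties [19]. For an individual signal this carries a logarithmic price of the type found by Lepskii [20] and by Brown and Low [21].

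In this paper we show that a symmetry of gravitational waves removes this price. A burst can hide from the strong polarization only for a narrow range of orientations. The strong polarization therefore indicates when the weak one is worth estimating, and we use it to set the threshold. The resulting error bound stays finite through rank deficiency, and a matching lower bound determines the optimal trade-off up to numerical constants. The shrinkage rule for a single data stream is borrowed from [13, 17, 18]. The coupling of the two streams, the uniform bound and its optimality are new.

## 2. The inverse problem for bursts

### 2.1. Network response

Consider $m\ge2$ detectors and a given sky position. After whitening and removal of the time delays, a block of $N\ge2$ positive-frequency Fourier coefficients obeys

$$x(k)=A\,h(k)+\eta(k),\qquad k=1,\dots,N. \tag{1}$$

Here $A$ is the real $m\times2$ response matrix and $h(k)\in\mathbb C^2$ is arbitrary. The components of $\eta$ are independent circular complex Gaussian variables of unit variance. Angle brackets will denote averages over the noise.

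Let $\mu_1\ge\mu_2$ be the eigenvalues of $M=A^TA$, with $\mu_1>0$, and let $\kappa=\sqrt{\mu_1/\mu_2}$. We scale $h$ so that $\mu_1=1$. All energies and errors are thus measured in units of $1/\mu_1$. Let $h_1,h_2\in\mathbb C^N$ be the components of the wave along the eigenvectors of $M$, called the *strong* and *weak* polarizations. If $\mu_1=\mu_2$, any eigenbasis may be used. Projection of the data on the left singular vectors of $A$ gives two streams,

$$y_1=h_1+z_1,\qquad y_2=h_2/\kappa+z_2, \tag{2}$$

with independent unit white noises $z_1,z_2$. The other $m-2$ projections contain only independent noise. We write $u_j=\|h_j\|^2$, $u=u_1+u_2$, and

$$D(u)=\frac{u^2}{N+u}. \tag{3}$$

Up to a factor of two, $D$ is the squared significance of an excess power $u$ in $N$ samples. The symbol $D$ alone means $D(u)$.

### 2.2. The ideal regulator

The error of an estimator is $\mathcal E=\langle\|\hat h-h\|^2\rangle$. A Hermitian $2\times2$ regulator $\Omega$ gives the solution $\hat h(k)=(M+\Omega)^{-1}A^Tx(k)$, whose two components are linear combinations of $y_1$ and $y_2$. Let $P$ be the orthogonal projector in $\mathbb C^N$ onto the span of these two vectors. However $\Omega$ is chosen, even with knowledge of the signal and the noise, the error is at least

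$$\mathcal E_0=\big\langle\|(I-P)h_1\|^2+\|(I-P)h_2\|^2\big\rangle. \tag{4}$$

A less demanding benchmark is the smallest error $\mathcal E_1$ of a filter $\hat h(k)=By(k)$, where the complex $2\times2$ matrix $B$ may depend on the signal but not on the noise. Since $\mathcal E_1\ge\mathcal E_0$, the corresponding *regrets* satisfy

$$\Delta'=\mathcal E-\mathcal E_1\ \le\ \Delta=\mathcal E-\mathcal E_0. \tag{5}$$

We will prove upper bounds for $\Delta$ and lower bounds for $\Delta'$, so that each result holds for both benchmarks.

### 2.3. The polarization angle

Turning the source by an angle $\psi$ about the line of sight rotates $(h_1,h_2)$ by $2\psi$. For sources with no preferred orientation $\psi$ is uniform. An overbar will denote the average over $\psi$ for a fixed waveform.

The energy $u_1$ is a real non-negative quadratic form, of trace $u$, evaluated on a rotating unit vector. Hence $u_1/u=\lambda\cos^2\chi+(1-\lambda)\sin^2\chi$, with $0\le\lambda\le1$ and $\chi=2\psi+\mathrm{const}$. The logarithm is concave, and both $\ln\cos^2\chi$ and $\ln\sin^2\chi$ have mean $-2\ln2$. Therefore every nonzero waveform satisfies

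$$\overline{\ln(u/u_1)}\le2\ln2. \tag{6}$$

## 3. Difficulties with the known regulators

### 3.1. Divergence of the bias

The regulator of [5] adds $\sqrt{\mu_1\mu_2}-\mu_2$ to the eigenvalue $\mu_2$. In our units it gives $\hat h_1=y_1$ and $\hat h_2=y_2$, so that

$$\mathcal E=2N+(1-1/\kappa)^2u_2. \tag{7}$$

The benchmark $\mathcal E_1$ never exceeds the least-squares error $N(1+\kappa^2)$. For $1<\kappa<\infty$ the averaged regret therefore grows in proportion to $u$. Every fixed $\Omega\ne0$ has the same defect, because its bias is $-(M+\Omega)^{-1}\Omega h$.

### 3.2. Divergence of the noise

For real data, the Efron–Morris estimator applied to (2) has $\Delta'\le6(1+\kappa^2)$, and its error at $h=0$ is exactly $3(1+\kappa^2)$ [15]. Singular values are Lipschitz functions of sky position. At angular distance $r$ from a point where the rank drops to one, we thus have $\kappa^2\ge\mathrm{const}/r^2$. A single such point makes the sky-averaged error infinite, both for this estimator and for least squares.

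### 3.3. The logarithm of the condition number

The two defects cannot be removed free of charge for every individual signal, as the argument of [21] shows. Suppose that an estimator has error at most $C$ when $h=0$. Take $h_1=0$ and $\|h_2\|=\kappa s$. Under pure noise, the likelihood ratio of this signal has second moment $e^{2s^2}$. The Cauchy–Schwarz inequality then gives $\|\langle\hat h_2\rangle\|\le\sqrt C\,e^{s^2}$.

Choose $s^2=\ln(\kappa/\sqrt C)$, with $\kappa$ so large that $s\ge1$. The bias is then at least $\kappa(s-1)$, whereas the filter $B=\mathrm{diag}(0,\kappa)$ has error $N\kappa^2$. Hence, as $\kappa\to\infty$ at fixed $N$ and $C$,

$$\Delta'\ge\kappa^2\big[(s-1)^2-N\big]=(1-o(1))\,\kappa^2\ln\kappa. \tag{8}$$

The signal in this argument is aligned exactly with the weak polarization. Inequality (6) will show that such alignments contribute little.

## 4. Minimum-regret regulator

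### 4.1. Construction

For a vector $y$ in a space of $n$ complex dimensions and a level $L\ge0$, define

$$T_{n,L}(y)=\Big(1-\frac{\gamma}{\|y\|^2}\Big)_+y,\qquad \gamma=n+\sqrt{2nL}+L. \tag{9}$$

Let $\Pi_v$ be the projector onto the complex line through $v\in\mathbb C^N$. We shrink the part of a stream along $v$ separately from the remainder:

$$S_{v,L}(y)=T_{1,L}(\Pi_vy)+T_{N-1,L}\big((I-\Pi_v)y\big). \tag{10}$$

With $\ln_+=\max(\ln,0)$, put

$$\hat D=1+\|T_{N,0}(y_1)\|^2,\qquad L=2\ln_+\frac{\kappa^2}{\hat D},\qquad w=\min\Big(1,\frac N{\kappa^2}\Big). \tag{11}$$

The estimator is

$$\hat h_1=w\,S_{y_2,0}(y_1)+(1-w)\,T_{N,0}(y_1),\qquad \hat h_2=\kappa\,S_{y_1,L}(y_2). \tag{12}$$

For $\kappa=\infty$ we set $w=0$ and $\hat h_2=0$. There are no free parameters, and the streams are processed in $O(N)$ operations.

This is a Tikhonov solution with a data-dependent semi-norm. Indeed, (12) multiplies the part of $y_j$ along the other stream $y_{j'}$ by some $p_j\in[0,1]$, and the remainder by some $q_j\in[0,1]$. For finite $\kappa$ it therefore minimizes $\|x-Ah\|^2+\Omega[h]$ with

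$$\Omega[h]=\sum_{j=1}^2\mu_j\Big[\Big(\frac1{p_j}-1\Big)\|\Pi_{y_{j'}}h_j\|^2+\Big(\frac1{q_j}-1\Big)\|(I-\Pi_{y_{j'}})h_j\|^2\Big], \tag{13}$$

where an infinite coefficient stands for a constraint.

### 4.2. Main results

We will prove that for all $N\ge2$, $1\le\kappa\le\infty$ and $h$, the estimator (12) satisfies

$$\Delta\le27+5D(u), \tag{14}$$

$$\Delta\le\kappa^2(18+8\ell),\qquad \ell=\ln_+\frac{\kappa^2}{1+D(u_1)}, \tag{15}$$

and that, after the average over the polarization angle,

$$\boxed{\ \overline\Delta\le\min\{27+5D(u),\ 41\kappa^2\}.\ } \tag{16}$$

In particular, its error on pure noise is at most $27$ for all $N$ and $\kappa$, against $2N$ in (7). Since $\ell\le2\ln\kappa$, the bound (15) also attains the order of the worst case (8).

Conversely, for every $N\ge2$, finite $\kappa$ and $u>0$, there is a population of bursts with mean energy $u$ and uniform $\psi$ on which **every** estimator has

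$$\text{mean of }\Delta'\ \ge\ \frac1{200}\min\{D(u),\kappa^2\}. \tag{17}$$

On the same population, (12) has mean regret at most $\min\{27+20D(u),41\kappa^2\}$. The least attainable regret is thus of order $\min\{D,\kappa^2\}$ whenever $D\ge1$.

## 5. Upper bound on the regret

We take $\kappa$ finite until section 5.5. Both vectors in (12) lie in the range of $P$, so that

$$\Delta=\Delta_1+\Delta_2,\qquad \Delta_j=\langle\|\hat h_j-Ph_j\|^2\rangle.$$

### 5.1. Shrinkage of a single stream

The estimates in this subsection are variants of standard ones [13, 17]. Let $y=\xi+z\in\mathbb C^n$ with unit white noise, and put $t=\|\xi\|^2$ and $W=\|y\|^2$. Take $\xi$ along the first axis. The squared moduli of the coordinates of $y$ are then independent gamma variables with shapes $1+J,1,\dots,1$, where $J$ is Poisson with mean $t$. In particular, $W$ has mean $n+t$ and variance $n+2t$.

By symmetry $\langle\Pi_y\rangle$ is diagonal. Its first entry is $\langle(1+J)/(n+J)\rangle$, and the others equal $\langle1/(n+J)\rangle$. Jensen's inequality gives, for every fixed vector $v$,

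$$\langle\|\Pi_yv\|^2\rangle\le\frac{1+t}{n+t}\|v\|^2, \tag{18}$$

and consequently

$$\langle\|(I-\Pi_y)\xi\|^2\rangle\ge\frac{(n-1)t}{n+t}. \tag{19}$$

The map $T=T_{n,L}$ is Lipschitz, so Stein's identity [22] applies in $2n$ real dimensions with variance $1/2$. It gives $\langle\|T(y)-\xi\|^2\rangle=\langle U\rangle$, where

$$U=W-n\quad(W\le\gamma),\qquad U=n+\frac{\gamma^2-2(n-1)\gamma}{W}\quad(W>\gamma).$$

Introduce $f(W)=(W-n)_+^2/W$ and $F(W)=W-n-f(W)$. The function $f$ is non-decreasing, $F$ is concave, and $f(\gamma)\le2L$ by (9). For $W>\gamma$ we have $U=F(W)+[(\gamma-n)^2+2\gamma]/W$. Hence, for all $W$,

$$U\le F(W)+f(\min\{W,\gamma\})+2\cdot\mathbf 1_{W>\gamma}. \tag{20}$$

We bound the middle term first by $2L$, using Jensen's inequality for $F$, and then by $f(W)$. The results are

$$\langle\|T(y)-\xi\|^2\rangle\le\frac{nt}{n+t}+2L+2, \tag{21}$$

$$\langle\|T(y)-\xi\|^2\rangle\le t+2\Pr(W>\gamma). \tag{22}$$

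As $T(y)$ is parallel to $y$, subtraction of (19) from (21) yields

$$\langle\|T(y)-\Pi_y\xi\|^2\rangle\le2L+3. \tag{23}$$

It remains to estimate the probability in (22). A chi-square variable with $2n$ degrees of freedom exceeds $2n+2\sqrt{2nL}+2L$ with probability at most $e^{-L}$ [23]. Thus $\Pr(W>\gamma)\le e^{-L}$ at $t=0$. The derivative of this probability in $t$ is $\langle e^{-\gamma}\gamma^{n+J}/(n+J)!\rangle$, which is at most $1/\sqrt{2\pi n}$ by Stirling's formula. Therefore

$$2\Pr(W>\gamma)\le2e^{-L}+0.8\,t/\sqrt n. \tag{24}$$

### 5.2. The threshold

Apply these formulas to $y_1$, with $n=N$ and $t=u_1$. Then $\hat D=1+f(W)$, and $D(u_1)=f(W_0)$ with $W_0=N+u_1$.

At level zero, (20) gives $U\le F+2$. The error of $T$ is at least the left side of (19), and so $\langle F\rangle\ge(N-1)u_1/(N+u_1)-2$. Since $\langle f\rangle=u_1-\langle F\rangle$, we obtain

$$\langle\hat D\rangle\le D(u_1)+4. \tag{25}$$

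We also need to know that $\hat D$ is not too small. The function $a\mapsto\ln(1+a^2)$ has slope at most one, and $\sqrt{f(W)}\ge(W-N)/\sqrt{W_0}$ for $W\le W_0$. It follows that

$$L\le2\ell+2\Big(\sqrt{f(W_0)}-\sqrt{f(W)}\Big)_+\le2\ell+\frac{2(W_0-W)_+}{\sqrt{W_0}}.$$

Now $2\langle(W_0-W)_+\rangle=\langle|W-W_0|\rangle\le\sqrt{2W_0}$, which gives

$$\langle L\rangle\le2\ell+\sqrt2. \tag{26}$$

### 5.3. The weak polarization

Condition on $y_1$. This fixes both $L$ and $\Pi=\Pi_{y_1}$. The vectors $\Pi y_2$ and $y_\perp=(I-\Pi)y_2$ are then streams of the kind treated in section 5.1, of dimensions $1$ and $N-1$, and $P=\Pi+\Pi_{y_\perp}$. Applying (23) to each of them and using (26), we find

$$\Delta_2\le\kappa^2(4\langle L\rangle+6)\le\kappa^2(12+8\ell). \tag{27}$$

For a bound independent of $\kappa$, write

$$\Delta_2=\langle\|\hat h_2-h_2\|^2\rangle-u_2+\langle\|Ph_2\|^2\rangle$$

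and apply (22) and (24) to the same two streams. This gives

$$\Delta_2\le4\kappa^2\langle e^{-L}\rangle+1.8\,\langle\|\Pi h_2\|^2\rangle+\langle\|\Pi_{y_\perp}h_2\|^2\rangle+\frac{0.8\,u_2}{\sqrt{N-1}}. \tag{28}$$

By (11), $\kappa^2e^{-L}\le\hat D$. Also $D(u_1)\le(u_1/u)D$. By (25), the first term is therefore at most $4(u_1/u)D+16$.

Every stream has signal energy at most $u$, and $(1+t)/(n+t)$ is non-decreasing in $t$. Thus (18) gives

$$\langle\|\Pi h_2\|^2\rangle\le u_2\frac{1+u}{N+u}\le\frac{u_2}u(D+1),\qquad \langle\|\Pi_{y_\perp}h_2\|^2\rangle\le u_2\frac{1+u}{N-1+u}\le\frac{u_2}u(D+2).$$

Finally, $u-D=Nu/(N+u)\le\sqrt{ND}$, so that

$$u/\sqrt{N-1}\le D+\sqrt{2D}\le1.5D+1.$$

The last three terms of (28) add up to at most $(u_2/u)(4D+4.6)$, and they vanish if $u=0$. Hence

$$\Delta_2\le4D+21. \tag{29}$$

### 5.4. The strong polarization

Conditioning on $y_2$ and applying (23) twice at level zero gives $\langle\|S_{y_2,0}(y_1)-Ph_1\|^2\rangle\le6$.

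The other term of $\hat h_1$ is present only if $\kappa^2>N$. By (21), its regret satisfies

$$R=\langle\|T_{N,0}(y_1)-Ph_1\|^2\rangle\le\frac{Nu_1}{N+u_1}+2-\langle\|(I-P)h_1\|^2\rangle.$$

In particular $R\le N+2\le2\kappa^2$. For a second bound put $\alpha=\|\Pi_{y_2}h_1\|^2$. Given $y_2$, inequality (19) in dimension $N-1$ bounds the mean of $\|(I-P)h_1\|^2$ from below by

$$\frac{(N-2)(u_1-\alpha)}{N-1+u_1-\alpha}\ge\frac{(N-2)u_1}{N+u_1}-\alpha.$$

Here we used the fact that $s\mapsto(N-2)s/(N-1+s)$ has slope at most one. By (18), $\langle\alpha\rangle\le D+1$, and so $R\le D+5$. Convexity of the squared norm now gives

$$\Delta_1\le\min\{6+D,\ 6\kappa^2\}. \tag{30}$$

Adding (30) to (29) proves (14), and adding it to (27) proves (15).

To prove (16), note that $u$ does not depend on $\psi$. If $D<\kappa^2$, then $27+5D\le32\kappa^2$ and (14) suffices. If $D\ge\kappa^2$, then

$$\ell\le\ln\frac{D(u)}{D(u_1)}\le2\ln\frac u{u_1}.$$

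By (6) and (15), $\overline\Delta\le(18+32\ln2)\kappa^2<41\kappa^2$. This completes the proof for finite $\kappa$.

### 5.5. The rank-deficient limit

For bounded data $\hat D$ is bounded, so $L\to\infty$ and $w\to0$ as $\kappa\to\infty$. Thus $\hat h_2$ vanishes identically near a position where the rank drops to one, and $\hat h_1$ tends to $T_{N,0}(y_1)$. The solution is therefore continuous in $A$ at such positions, including the limit of co-aligned detectors. Holding $h,z_1,z_2$ fixed, we extend (14) and (16) to $\kappa=\infty$ by Fatou's lemma for $\mathcal E$ and bounded convergence for $\mathcal E_0$.

Rare crossings of the threshold do not spoil this limit. The likelihood ratio of a stream of energy $t$ has third moment $e^{6t}$ under pure noise. Hölder's inequality then gives $\Pr(W>\gamma)\le e^{2t-2L/3}$. From (11) and (22),

$$\langle\|\hat h_2-h_2\|^2\rangle\le u_2+4e^{2u/\kappa^2}\langle\hat D^{4/3}\rangle\,\kappa^{-2/3}.$$

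The right side tends to $u_2$, the error made by discarding the unobservable polarization. This is the purpose of the factor $2$ in the definition of $L$.

## 6. Lower bound on the regret

Put $v=u/N$ and consider the linearly polarized bursts

$$h(k)=s_k\,d. \tag{31}$$

The $s_k$ are independent unit complex Gaussian variables. The vector $d=(d_1,d_2)$ is independent of them and has independent real Gaussian components of mean zero and variance $v/2$. This population is rotation invariant and has mean energy $u$. In this section the brackets include the average over it. We may assume that the estimator has finite mean error.

Given $d$, the conditional mean of $h$ is a Wiener filter $B_d\,y(k)$, whose error on each signal is at least $\mathcal E_1$. The mean error of any estimator equals that of this filter plus the mean-square distance between the two. Retaining only the weak polarization, we have

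$$\langle\Delta'\rangle\ge\kappa^2\langle\|\hat\xi-\xi_*\|^2\rangle, \tag{32}$$

where $\hat\xi=\hat h_2/\kappa$ and $\xi_*$ is the Wiener estimate of $h_2/\kappa$.

Write $a=d_1$, $c=d_2/\kappa$ and $V=1+a^2$. Given $d$, the stream $y_1$ is white with variance $V$. The residual $r=y_2-(ac/V)y_1$ is independent of $y_1$ and white with variance $\sigma^2=1+c^2/V$. It follows that

$$\xi_*=y_2-\frac r{\sigma^2},\qquad \frac{\partial\xi_*}{\partial c}=\frac a{V\sigma^2}\,y_1+\frac{2c}{V\sigma^4}\,r.$$

We now adapt the proof of the van Trees inequality [24] to this data-dependent target. Fix $a$ with $a^2\ge v/2$, and let all averages up to (35) be conditional on $a$. Let $\Lambda$ be the derivative in $c$ of the logarithm of the joint density of $c$ and the data, and put $\nu=y_1/\|y_1\|$.

Neither $\hat\xi$ nor $\nu$ depends on $c$ at fixed data. Integration by parts in $c$, with boundary terms removed by the Gaussian prior, gives

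$$\big\langle\Lambda\,\mathrm{Re}\,\nu^*(\hat\xi-\xi_*)\big\rangle=\Big\langle\mathrm{Re}\,\nu^*\frac{\partial\xi_*}{\partial c}\Big\rangle=\frac aV\,\langle\|y_1\|\rangle\,\langle\sigma^{-2}\rangle. \tag{33}$$

Here $\langle c^2\rangle=v/(2\kappa^2)\le a^2$, so $\langle\sigma^{-2}\rangle\ge1/2$ by Jensen's inequality. Hölder's inequality gives

$$\langle\|y_1\|\rangle^2\ge\frac{\langle\|y_1\|^2\rangle^3}{\langle\|y_1\|^4\rangle}=\frac{VN^2}{N+1}\ge\frac23NV.$$

With $q=Na^2/V$, the square of (33) is therefore at least $q/6$.

The mean square of $\Lambda$ is the sum of the Fisher informations of the prior, of the conditional mean of $y_2$, and of its conditional variance:

$$\langle\Lambda^2\rangle=\frac{2\kappa^2}v+N\Big\langle\frac{2a^2}{V\sigma^2}+\frac{4c^2}{V^2\sigma^4}\Big\rangle\le\frac{2\kappa^2}v+6q. \tag{34}$$

Moreover $qv\ge Nv^2/(2+v)\ge D(u)/2$. The Cauchy–Schwarz inequality applied to (33) now yields

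$$\langle\|\hat\xi-\xi_*\|^2\rangle\ge\frac{q/6}{6q+2\kappa^2/v}\ge\frac1{36+24\kappa^2/D}\ge\frac1{60}\min\Big\{1,\frac D{\kappa^2}\Big\}. \tag{35}$$

The event $a^2\ge v/2$ has probability greater than $0.3$. Together with (32), this proves (17).

For the comparison with (16), put $\lambda=\|h\|^2/u$. Then $\langle\lambda\rangle=1$, $\langle\lambda^2\rangle=2(N+1)/N\le3$, and $D(\lambda u)\le(\lambda+\lambda^2)D(u)$. Thus $\langle D(\|h\|^2)\rangle\le4D(u)$, which gives the upper bound stated after (17).

## 7. Examples

### 7.1. Circular polarization

Let $h(k)=s_k(1,i)/\sqrt2$ with arbitrary $s_k$. The filter which takes $y_1$ for $h_1$ and $iy_1$ for $h_2$ has error $2N$. Once $D(u/2)\ge\kappa^2$ we have $\ell=0$, and (15) gives

$$\mathcal E\le2N+18\kappa^2,$$

although the estimator is not told the polarization. The error (7) instead grows without bound as $u\to\infty$ for $\kappa>1$.

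Even the best fixed regulator diagonal in the eigenbasis of $M$, tuned to the true signal, has error at least $uN\kappa^2/(u+2N\kappa^2)$ in the weak polarization. This tends to $N\kappa^2$ for loud signals. The gain over the whole diagonal family of [5] is thus at least of order $\min\{N,\kappa^2\}$.

### 7.2. Average over the sky

Suppose that the unscaled $\mu_1$ stays between two positive constants over the sky, and let $D_m$ be the largest value of $D$ there. By (16), the sky-averaged regret is finite, in contrast to section 3.2.

Suppose further that $\kappa>x$ on at most a fraction $Cx^{-\beta}$ of the sky. The average is then bounded by

$$27+41\int_0^{D_m}\min\{1,Cs^{-\beta/2}\}\,ds.$$

For loud signals this is $O(\sqrt u)$ if $\beta=1$, as for a simple loss of rank along curves. It is $O(\ln u)$ if $\beta=2$, as for a simple loss of rank at isolated points. The corresponding regret of (7) is proportional to $u$.

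### 7.3. Coloured noise

Let the noise spectra be constant within each of several blocks of independent samples, and apply (12) to each block with its own $M$. Errors and averages over $\psi$ are additive. The total regret is therefore bounded by the sum of the bounds (16), each divided by the $\mu_1$ of its block. The benchmark may now use a different regulator in every block.

## 8. Conclusion

We have determined, up to numerical constants, the optimal trade-off between bias and noise in the inversion of the network response. A closed-form regulator approaches the best $2\times2$ regulator for every waveform, with an averaged regret of order at most $1+\min\{D,\kappa^2\}$, and no estimator achieves a smaller order when $D\ge1$. This regret stays bounded both as the signal becomes loud and as the response matrix loses rank. A fixed regulator fails in the first limit, and least squares and the Efron–Morris rule fail in the second.

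The analysis assumes Gaussian noise and a given sky position, and makes no claim about localization. The constants in the upper and lower bounds are far apart and have not been optimized. Methods that exploit time-frequency sparsity can do better on sparse signals, but they too obey the lower bound (17).
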